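\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ksm}{K_\sigma}
\newcommand{\Xn}{X^{(n)}}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of the strong rate of the Euler-Maruyama approximation for one-dimensional equations with irregular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ngo and Taguchi proved that the Euler-Maruyama approximation has $L^1$-error $O(n^{-(\frac\beta2\wedge\alpha)})$, or $O(1/\log n)$ when $\alpha=0$, if the diffusion coefficient is uniformly elliptic and $(\frac12+\alpha)$-H\"older continuous and the drift is an integrable sum of a $\beta$-H\"older function and a function of bounded variation type. We give a short self-contained proof. It uses no heat kernel bound, no Yamada-Watanabe function and no localization. It also shows that the integrability of the drift can be dropped with no loss in the rate.
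\end{abstract}

\section{Introduction}

Let $W$ be a standard Brownian motion with respect to a complete, right-continuous filtration $(\mathcal F_t)_{0\le t\le T}$, and let $X$ solve the scalar stochastic differential equation (SDE)
\begin{align}\label{SDE}
X_t=x_0+\int_0^t b(X_s)ds+\int_0^t\sigma(X_s)dW_s,\quad x_0\in\real,\ t\in[0,T].
\end{align}
Strong existence and uniqueness for bounded measurable $b$ and bounded, uniformly elliptic, $\frac12$-H\"older continuous $\sigma$ go back to Zvonkin \cite{Zv}. With $\eta_n(s):=\frac Tn\lfloor \frac{ns}T\rfloor$, the Euler-Maruyama approximation of \eqref{SDE} is
\begin{align*}
\Xn_t=x_0+\int_0^t b\big(\Xn_{\eta_n(s)}\big)ds+\int_0^t\sigma\big(\Xn_{\eta_n(s)}\big)dW_s,\quad t\in[0,T].
\end{align*}

For H\"older continuous $\sigma$, strong rates were found by Yan \cite{Y} and by Gy\"ongy and R\'asonyi \cite{GR}. Ngo and Taguchi extended them to discontinuous drifts, first under a one-sided Lipschitz condition \cite{NT16} and then without it \cite{NT}. The main result of the latter paper, \cite[Theorem 2.3]{NT}, is our subject.

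The proof of that theorem has three ingredients. The first is the estimate
\begin{align}\label{key_intro}
\int_0^T\e\big[|\zeta(\Xn_s)-\zeta(\Xn_{\eta_n(s)})|\big]ds\le \frac{C}{\sqrt n}
\end{align}
for the discontinuous part $\zeta$ of the drift. Its proof is referred to \cite[Lemma 3.5]{NT16}, which rests on the Gaussian bounds for the density of $\Xn$ that Lemaire and Menozzi \cite{LM} obtained by the parametrix method. The second is the scale function, which is bi-Lipschitz when $b\in L^1(\real)$. Other drifts are reached by a localization that costs an unbounded factor. The third is the two-parameter family of Yamada-Watanabe functions.

Later work gives better rates for smoother $\sigma$. M\"uller-Gronbach and Yaroslavtseva \cite{MY} treat Lipschitz $\sigma$ and piecewise Lipschitz $b$. Bounded measurable drifts are treated by Dareiotis and Gerencs\'er \cite{DG} for constant $\sigma$, and by Dareiotis, Gerencs\'er and L\^e \cite{DGL} for $\sigma\in C^2_b$. For discontinuous $\sigma$, logarithmic rates are proved in \cite{NT17,Ta}, and Mazzonetto and Salimova \cite{MS} have recently shown that they are sharp. These results do not contain \cite[Theorem 2.3]{NT}, and we know of no second proof of it in full generality.

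In this paper we keep the plan of \cite{NT}, which is to compare $\varphi(X)$ with $\varphi(\Xn)$ for a suitable $\varphi$, and we replace each ingredient by a short direct argument.
\begin{enumerate}
\item Estimate \eqref{key_intro} follows from the inequalities of Markov and Jensen, applied to the kernel $(1+nx^2)^{-1}$, and one use of It\^o's formula.
\item An explicit $\varphi$ with $\frac23\le\varphi'\le2$ turns any bounded drift into a Lipschitz one, so that integrable and non-integrable drifts are handled at once.
\item Tanaka's formula is applied to the error at a level $a>0$. The occupation formula shows that at some small level the expected local time is small too.
\end{enumerate}

Each step has precedents. Occupation estimates were used in place of density bounds in \cite{NT17,MY,Ta}, and \cite{MY} reaches the order $n^{-1/2}$ for a single jump when $\sigma$ is Lipschitz. Closest to our first step is \cite[Lemma 3.3]{MS}, where a conditional Chebyshev inequality carries an occupation bound over to the grid points. The second step is a closed-form variant of Zvonkin's transformation \cite{Zv}. The idea of adding a damping parameter and accepting a Lipschitz remainder appears, for instance, in \cite{FGP}. The third step is a quantitative form of Le Gall's proof of pathwise uniqueness \cite{LG}. Tanaka's formula was applied to the Euler error in \cite{Y,MN}, and the local time of the error is integrated against $da/|a|$ in \cite{MS} to obtain a lower bound.

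Section 2 fixes the notation and states the results. Section 3 contains the proofs.

\section{Main results}

\subsection{Notations}

All functions on $\real$ are Borel measurable. For $\beta\in(0,1]$ we write
\begin{align*}
\|f\|_\infty:=\sup_x|f(x)|,\quad
\|f\|_\beta:=\|f\|_\infty+\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\beta},\quad
\|f\|_*:=\sup_{a}\int_a^{a+1}|f(x)|dx,
\end{align*}
and $H^\beta:=\{f:\|f\|_\beta<\infty\}$. Following \cite{KMN,NT}, we say that $\zeta\in\mathcal A$ if, for some $K<\infty$ and some $\zeta_N\in C^1(\real)$ converging to $\zeta$ in $L^1_{loc}(\real)$,
\begin{align}\label{classA}
|\zeta_N(a)|+|\zeta(a)|\le K
\quad\text{and}\quad
\int_\real|\zeta_N'(x+a)|e^{-x^2/u}dx\le(1+\sqrt u)K
\end{align}
for all $N$, all $a\in\real$ and all $u>0$. The infimum of such $K$ is $\|\zeta\|_{\mathcal A}$. Bounded monotone functions are examples.

We take $n\ge2$ throughout (for $n=1$, boundedness of the coefficients bounds every moment of the error), and we put
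\begin{align*}
r_n:=\begin{cases}
1/\log n&\text{if }\alpha=0,\\
n^{-(\frac\beta2\wedge\alpha)}&\text{if }\alpha\in(0,\frac12].
\end{cases}
\end{align*}

\subsection{Main results}

Our hypothesis is \cite[Assumption 2.2]{NT} with the condition $b\in L^1(\real)$ deleted.

\begin{Ass}\label{Ass}
There are $\beta\in(0,1]$, $\alpha\in[0,\frac12]$ and $\ksm>1$ such that
\begin{itemize}
\item[(i)] $b=b_A+b_H$ with $b_A\in\mathcal A$ and $b_H\in H^\beta$;
\item[(ii)] $\ksm^{-2}\le\sigma^2(x)\le\ksm^2$ and $|\sigma(x)-\sigma(y)|\le\ksm|x-y|^{\frac12+\alpha}$ for all $x,y\in\real$.
\end{itemize}
\end{Ass}

The letters $C$ and $C^*$ stand for finite positive constants determined by $\ksm$, $\|b_A\|_{\mathcal A}$, $\|b_H\|_\beta$, $T$, $\alpha$, $\beta$, and by $p$ where it occurs. The value of $C$ may differ between occurrences.

\begin{Thm}\label{Main}
Under Assumption \ref{Ass}, every stopping time $\tau\le T$ satisfies
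\begin{align}\label{est_tau}
\e[|X_\tau-\Xn_\tau|]\le C^*r_n,
\end{align}
and for every $\gamma\in(0,1)$,
\begin{align}\label{est_gamma}
\e\Big[\sup_{0\le s\le T}|X_s-\Xn_s|^\gamma\Big]\le\frac{(C^*r_n)^\gamma}{1-\gamma}.
\end{align}
\end{Thm}

This contains \cite[Theorem 2.3]{NT}. The remaining estimates of \cite{NT} follow with little extra work, in the following form.

\begin{Thm}\label{Main_sup}
Under Assumption \ref{Ass},
\begin{align*}
\e\Big[\sup_{0\le s\le T}|X_s-\Xn_s|\Big]\le
\begin{cases}
Cr_n\log(1+1/r_n)&\text{if }\alpha\in[0,\frac12),\\
Cr_n&\text{if }\alpha=\frac12.
\end{cases}
\end{align*}
\end{Thm}

\begin{Thm}\label{Main_p}
Under Assumption \ref{Ass}, for every $p\ge2$,
\begin{align*}
\e\Big[\sup_{0\le s\le T}|X_s-\Xn_s|^p\Big]\le
\begin{cases}
Cr_n&\text{if }\alpha\in[0,\frac12),\\
Cn^{-(\frac12\wedge\frac{p\beta}2)}&\text{if }\alpha=\frac12,\\
Cn^{-\frac{p\beta}2}&\text{if }\alpha=\frac12\text{ and }b_A=0.
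\end{cases}
\end{align*}
\end{Thm}

\begin{Rem}
\begin{enumerate}
\item For $b\notin L^1(\real)$, \cite[Theorem 2.4]{NT} gives \eqref{est_tau} with an additional factor $e^{C\sqrt{\log n}}$, or $e^{C\sqrt{\log\log n}}$ if $\alpha=0$. Theorem \ref{Main} removes this factor.
\item Theorem \ref{Main_sup} implies \cite[Theorems 2.6 and 2.7]{NT}. The bounds there, for $b\in L^1(\real)$, are $Cr_n^{1/2}$ if $\alpha=0$ and $Cr_n^{2\alpha}$ if $\alpha>0$.
\item Theorem \ref{Main_p} gives \cite[Theorem 2.8 and Corollary 2.9]{NT} without the condition $b\in L^1(\real)$. Its last case extends to $p\in[1,2)$ by Jensen's inequality.
\end{enumerate}
\end{Rem}

\section{Proof of the main theorems}

We use the following textbook facts \cite[Chapter VI, (1.2), (1.5) and (1.6)]{RY}. A continuous semimartingale $Y$ has jointly measurable local times $L^a_t\ge0$, nondecreasing in $t$, which satisfy Tanaka's formula and the occupation formula:
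\begin{align}
|Y_t-a|&=|Y_0-a|+\int_0^t\sgn(Y_s-a)dY_s+L^a_t,\quad a\in\real,\label{tanaka}\\
\int_0^tf(Y_s)d\langle Y\rangle_s&=\int_\real f(a)L_t^a\,da,\quad f\ge0.\label{occupation}
\end{align}
Moreover, It\^o's formula for $F(Y)$ is valid whenever $F\in C^1(\real)$ and $F'$ is locally absolutely continuous, with any Borel version of $F''$.

\subsection{Some auxiliary estimates}

Write $\Xb_s:=\Xn_{\eta_n(s)}$ and
\begin{align*}
\Delta_s:=\Xn_s-\Xb_s=b(\Xb_s)(s-\eta_n(s))+\sigma(\Xb_s)(W_s-W_{\eta_n(s)}).
\end{align*}
As $b$ and $\sigma$ are bounded, for all $s\in[0,T]$ and $p>0$,
\begin{align}\label{moments}
\e\big[|\Delta_s|^p\,\big|\,\mathcal F_{\eta_n(s)}\big]\le Cn^{-p/2}
\quad\text{and}\quad
\e[|\Xn_s-x_0|^2]\le C.
\end{align}
We begin with a one-dimensional form of Krylov's estimate.

\begin{Lem}\label{Lem_occ}
For every $f\ge0$, we have $\int_0^T\e[f(\Xn_s)]ds\le C\|f\|_*$.
\end{Lem}

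\begin{proof}
Assume $\|f\|_*<\infty$ and let $F(x):=\int_{x_0}^x\int_{x_0}^yf(z)dzdy$. Then $|F'(x)|\le\|f\|_*(1+|x-x_0|)$ and $|F(x)|\le\|f\|_*(1+|x-x_0|)^2$. By \eqref{moments}, the stochastic integral in It\^o's formula for $F(\Xn)$ is a martingale, and
\begin{align*}
\frac12\int_0^T\e[f(\Xn_s)\sigma^2(\Xb_s)]ds
=\e[F(\Xn_T)]-\int_0^T\e[F'(\Xn_s)b(\Xb_s)]ds\le C\|f\|_*.
\end{align*}
It remains to use $\sigma^2\ge\ksm^{-2}$.
\end{proof}

We can now prove \eqref{key_intro}.

\begin{Lem}\label{Lem_key}
For every $\zeta\in\mathcal A$, we have $\int_0^T\e[|\zeta(\Xn_s)-\zeta(\Xb_s)|]ds\le C\|\zeta\|_{\mathcal A}\,n^{-1/2}$.
\end{Lem}

\begin{proof}
Let $k(x):=(1+nx^2)^{-1}$. Fix $s$ and $a$, and put $D:=\Xb_s-a$, which is $\mathcal F_{\eta_n(s)}$-measurable. By \eqref{moments}, Markov's inequality for $1+n\Delta_s^2$ and Jensen's inequality for $x\mapsto1/x$ give
\begin{align*}
\p\big(|\Delta_s|\ge|D|\,\big|\,\mathcal F_{\eta_n(s)}\big)\le\frac{C}{1+nD^2},
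\qquad
\e\big[k(D+\Delta_s)\,\big|\,\mathcal F_{\eta_n(s)}\big]\ge\frac1{1+2nD^2+C}.
\end{align*}
The two right-hand sides are comparable, so
\begin{align}\label{crossing}
\p(|\Xb_s-a|\le|\Delta_s|)\le C\,\e[k(\Xn_s-a)].
\end{align}
Take $K$ and $\zeta_N$ as in \eqref{classA}. The choice $u=1$ there shows that $\|\zeta_N'\|_*\le2eK$. Every $a$ between $\Xb_s$ and $\Xn_s$ satisfies $|\Xb_s-a|\le|\Delta_s|$, so \eqref{crossing} yields
\begin{align*}
\e[|\zeta_N(\Xn_s)-\zeta_N(\Xb_s)|]
\le\int_\real|\zeta_N'(a)|\,\p(|\Xb_s-a|\le|\Delta_s|)\,da
\le C\,\e\big[(|\zeta_N'|*k)(\Xn_s)\big].
\end{align*}
Since $\big\||\zeta_N'|*k\big\|_*\le\|\zeta_N'\|_*\int_\real k(x)dx\le2e\pi Kn^{-1/2}$, Lemma \ref{Lem_occ} gives
\begin{align*}
\int_0^T\e[|\zeta_N(\Xn_s)-\zeta_N(\Xb_s)|]ds\le CKn^{-1/2}.
\end{align*}
Along a subsequence, $\zeta_N\to\zeta$ almost everywhere. For $t>0$ the law of $\Xn_t$ is absolutely continuous, because $\Xn_t$ is a nondegenerate Gaussian given the past at the last grid point strictly before $t$. Fatou's lemma therefore gives the same bound for $\zeta$ on $[T/n,T]$. The interval $[0,T/n]$ contributes at most $2KT/n$.
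\end{proof}

\subsection{The transformation of the drift}

\begin{Lem}\label{Lem_phi}
Let $\lambda:=1+2\|b\|_\infty$. There is $\varphi\in C^1(\real)$ such that $\frac23\le\varphi'\le2$, $\varphi'$ is Lipschitz continuous, and a version of $\varphi''$ with $\|\varphi''\|_\infty\le C$ satisfies, at every point,
\begin{align}\label{ODE}
b\varphi'+\tfrac12\sigma^2\varphi''=\lambda(1-\varphi').
\end{align}
\end{Lem}

\begin{proof}
Equation \eqref{ODE} is linear and of first order in $\varphi'$. We take $\varphi(0):=0$ and
\begin{align*}
\varphi'(x):=e^{-Q(x)}\int_{-\infty}^x\frac{2\lambda}{\sigma^2(y)}e^{Q(y)}dy,
\qquad
Q(x):=\int_0^x\frac{2(\lambda+b(y))}{\sigma^2(y)}dy.
\end{align*}
The first integrand equals $\frac{\lambda}{\lambda+b}(e^Q)'$ almost everywhere, and $Q(-\infty)=-\infty$. Hence $\varphi'(x)$ is an average of $\frac\lambda{\lambda+b}$, which takes values in $[\frac23,2]$. The function $\varphi'$ is locally absolutely continuous, with derivative $2\sigma^{-2}(\lambda-(\lambda+b)\varphi')$ almost everywhere. This bounded function is our version of $\varphi''$.
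\end{proof}

Put $Z:=\varphi(X)-\varphi(\Xn)$, so that $Z_0=0$ and
\begin{align}\label{XZ}
|X_t-\Xn_t|\le\tfrac32|Z_t|.
\end{align}
By It\^o's formula and \eqref{ODE}, $dZ_s=\mu_sds+\nu_sdW_s$, where
\begin{align*}
\mu_s&=\lambda\big\{\varphi'(\Xn_s)-\varphi'(X_s)\big\}+R_s,\\
R_s&=\varphi'(\Xn_s)\big\{b(\Xn_s)-b(\Xb_s)\big\}+\tfrac12\varphi''(\Xn_s)\big\{\sigma^2(\Xn_s)-\sigma^2(\Xb_s)\big\},\\
\nu_s&=(\varphi'\sigma)(X_s)-(\varphi'\sigma)(\Xn_s)+\varphi'(\Xn_s)\big\{\sigma(\Xn_s)-\sigma(\Xb_s)\big\}.
\end{align*}
All three processes are bounded by $C$. Since $\varphi'$ is bounded and Lipschitz, the product $\varphi'\sigma$ is $(\frac12+\alpha)$-H\"older continuous, as is $\sigma^2$. Together with \eqref{XZ}, this gives
\begin{gather}
|\mu_s|\le C|Z_s|+|R_s|,\qquad
\nu_s^2\le C\big(|Z_s|^{1+2\alpha}+|\Delta_s|^{1+2\alpha}\big),\label{munu}\\
|R_s|\le C\big(|b_A(\Xn_s)-b_A(\Xb_s)|+|\Delta_s|^\beta+|\Delta_s|^{\frac12+\alpha}\big).\label{R}
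\end{gather}
From Lemma \ref{Lem_key}, \eqref{moments} and the inequality $\frac14+\frac\alpha2\ge\alpha$, we obtain
\begin{align}\label{ER}
\int_0^T\e[|R_s|]ds\le C\big(n^{-\frac12}+n^{-\frac\beta2}+n^{-\frac14-\frac\alpha2}\big)\le Cr_n.
\end{align}

\subsection{The choice of a level}

From now on, $L^a$ is the local time of $Z$.

\begin{Lem}\label{Lem_level}
The number $m:=\inf_{a>0}\big(a+\e[L_T^a]\big)$ satisfies $m\le Cr_n$.
\end{Lem}

\begin{proof}
Let $\varepsilon:=n^{-1/2}$. By \eqref{occupation}, \eqref{munu} and \eqref{moments},
\begin{align*}
\int_\varepsilon^\infty\frac{\e[L_T^a]}{a^{1+2\alpha}}da
=\e\Big[\int_0^T\1_{\{Z_s\ge\varepsilon\}}\frac{\nu_s^2}{|Z_s|^{1+2\alpha}}ds\Big]
\le C\int_0^T\Big(1+\frac{\e[|\Delta_s|^{1+2\alpha}]}{\varepsilon^{1+2\alpha}}\Big)ds\le C.
\end{align*}
Hence, for every $\delta>\varepsilon$,
\begin{align*}
m\int_\varepsilon^\delta\frac{da}{a^{1+2\alpha}}\le\int_\varepsilon^\delta\frac{da}{a^{2\alpha}}+C.
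\end{align*}
If $\alpha=0$, then $\delta=1$ gives $\frac12m\log n\le1+C$. If $\alpha>0$, then $\delta=2\varepsilon$ gives $\frac14mn^\alpha\le1+C$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

Fix a stopping time $\tau\le T$ and $a>0$, and apply \eqref{tanaka} to $Z$ at time $t\wedge\tau$. The integral against $W$ has mean zero because $\nu$ is bounded. Using $|Z|\le a+|Z-a|$, then \eqref{munu} and \eqref{ER}, we get
\begin{align*}
\e[|Z_{t\wedge\tau}|]
&\le2a+\e[L_T^a]+\e\Big[\int_0^{t\wedge\tau}|\mu_s|ds\Big]\\
&\le2\big(a+\e[L_T^a]\big)+Cr_n+C\int_0^t\e[|Z_{s\wedge\tau}|]ds.
\end{align*}
Take the infimum over $a$. The left-hand side is bounded in $t$, so Lemma \ref{Lem_level} and Gronwall's inequality give $\e[|Z_\tau|]\le Cr_n$. By \eqref{XZ}, this proves \eqref{est_tau}.

The passage to \eqref{est_gamma} is Lenglart's argument \cite{Le}. Let $V:=\sup_{s\le T}|X_s-\Xn_s|$ and $u>0$. With $\tau=\inf\{t:|X_t-\Xn_t|\ge u\}\wedge T$, estimate \eqref{est_tau} gives
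\begin{align}\label{weak}
\p(V\ge u)\le C^*r_n/u.
\end{align}
Therefore $\e[V^\gamma]\le\int_0^\infty\gamma u^{\gamma-1}\big(1\wedge\frac{C^*r_n}{u}\big)du=(C^*r_n)^\gamma/(1-\gamma)$.
\qed

\subsection{Proof of Theorem \ref{Main_sup}}

The coefficients are bounded, so Doob's inequality gives $\p(V\ge u)\le Cu^{-2}$. Combining this with \eqref{weak} and $r_n\le1/\log2$, we obtain
\begin{align*}
\e[V]\le r_n+\int_{r_n}^{r_n+1/r_n}\frac{C^*r_n}u\,du+\int_{1/r_n}^\infty\frac C{u^2}\,du\le Cr_n\log(1+1/r_n).
\end{align*}

Put $Z^*_t:=\sup_{s\le t}|Z_s|$. It has finite moments of all orders, and $V\le\frac32Z_T^*$. The bound $\e[|Z_s|]\le Cr_n$ proved above, with \eqref{munu} and \eqref{ER}, shows that for every $\alpha\in[0,\frac12]$,
\begin{align}\label{integrated}
\int_0^T\e[|Z_s|+|\mu_s|]ds\le Cr_n.
\end{align}
Now let $\alpha=\frac12$. The Burkholder-Davis-Gundy inequality, \eqref{munu} and \eqref{moments} give
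\begin{align*}
\e[Z_T^*]\le Cr_n+C\,\e\Big[\Big(\int_0^T\nu_s^2ds\Big)^{1/2}\Big]
\le Cr_n+C\,\e\Big[\Big(Z_T^*\int_0^T|Z_s|ds\Big)^{1/2}\Big].
\end{align*}
By Young's inequality and \eqref{integrated}, the last term is at most $\frac12\e[Z_T^*]+Cr_n$. Hence $\e[Z_T^*]\le Cr_n$.
\qed

\subsection{Proof of Theorem \ref{Main_p}}

For $p\ge2$, the inequalities of Burkholder-Davis-Gundy and Jensen give
\begin{align}\label{BDG}
\e[(Z_t^*)^p]\le C\int_0^t\e[|\mu_s|^p+|\nu_s|^p]ds.
\end{align}
Since $\mu$ and $\nu$ are bounded, we have $|\mu_s|^p\le C|\mu_s|$ and, by \eqref{munu},
\begin{align*}
|\nu_s|^p\le C|\nu_s|^{2/(1+2\alpha)}\le C(|Z_s|+|\Delta_s|).
\end{align*}
Thus \eqref{integrated} and \eqref{moments} yield $\e[(Z_T^*)^p]\le Cr_n$, which settles the first case.

If $\alpha=\frac12$, then \eqref{munu} also gives $|\mu_s|^p+|\nu_s|^p\le C\big((Z_s^*)^p+|R_s|^p+|\Delta_s|^p\big)$. We insert this in \eqref{BDG} and apply Gronwall's inequality. By \eqref{R}, \eqref{moments} and the boundedness of $b_A$,
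\begin{align*}
\e[(Z_T^*)^p]\le C\int_0^T\e[|b_A(\Xn_s)-b_A(\Xb_s)|]ds+Cn^{-\frac{p\beta}2}.
\end{align*}
The integral is at most $Cn^{-1/2}$ by Lemma \ref{Lem_key}, and it vanishes if $b_A=0$.
\qed

\end{document}
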